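\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\bb}{\textbf}
\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The cancellation problem for lattices]{The cancellation and Krull--Schmidt problems\\ for lattices over orders are undecidable}
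\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a $\ZZ$-order in a semisimple $\QQ$-algebra. It is a classical problem to determine whether $\Lambda$-lattices satisfy direct sum cancellation or the Krull--Schmidt theorem. Criteria are known for several classes of orders, and isomorphism of two given lattices is decidable. We prove that no algorithm solves either problem in general, even for tiled orders lying between $9M_n(\ZZ)$ and $M_n(\ZZ)$. We also show that the largest number of isomorphism classes in a genus is not a computable function of the order. The proofs replace lattices by finite diagrams, whose automorphisms are controlled by their reductions modulo a prime.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Let $\Lambda$ be a $\ZZ$-order in a finite-dimensional semisimple $\QQ$-algebra. A $\Lambda$-lattice is a $\Lambda$-module that is free of finite rank over $\ZZ$. Two lattices belong to the same \emph{genus} if their completions at every prime are isomorphic. A basic problem of integral representation theory (see e.g.~\cite{Reiner_survey}, \cite{Curtis_Reiner}) is to tell which orders have the following properties:
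\begin{itemize}[leftmargin=4em]
	\item[(LG)] any two $\Lambda$-lattices in the same genus are isomorphic,
	\item[(C)] $M \oplus X \cong M' \oplus X$ implies $M \cong M'$ for all $\Lambda$-lattices $M$, $M'$, $X$,
	\item[(KS)] the decomposition of a $\Lambda$-lattice into indecomposable summands is unique up to isomorphism and the order of summands.
\end{itemize}
Roiter \cite{Roiter} proved that the number of isomorphism classes in a genus is bounded in terms of $\Lambda$. We write $g(\Lambda)$ for its maximum, so that (LG) means $g(\Lambda) = 1$. Jacobinski \cite{Jacobinski} described genera by means of class groups and obtained a cancellation theorem under additional hypotheses on the lattices. The unrestricted property (C) was studied by Wiegand \cite{Wiegand} for commutative orders and by Swan \cite{Swan} for noncommutative ones. Levy and Odenthal \cite{Levy_Odenthal} found necessary and sufficient conditions for (KS). These were used in \cite{HKO} to settle (KS) for the integral group rings of all finite groups other than the dihedral group of order~$16$.

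However, one of the conditions of Levy and Odenthal is (LG) itself. This is a statement about infinitely many lattices, which for most orders are not classified. Restricted versions of the problem do have effective solutions. One can decide whether two given lattices are isomorphic (cf. \cite{Grunewald_Segal}, \cite{BHJ_isomorphisms}), and there are algorithms that test cancellation for stably free modules (cf. \cite{BHJ_cancellation}). To our knowledge, it has remained open whether any of (LG), (C), (KS) admits a finite test for an arbitrary order.\\

We show that no such test exists. We say that $\Lambda$ has \emph{level} $N$ if it is a ring with
\[
	N \cdot M_n(\ZZ) \subset \Lambda \subset M_n(\ZZ)
\]
for some $n$. Such an order is specified by finite data, namely by its image in $M_n(\ZZ/N)$. It is \emph{tiled} if it contains all diagonal integer matrices. In this case $\Lambda = (m_{vw} \ZZ)_{v, w}$ for a matrix $(m_{vw})$ of divisors of $N$.
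\begin{Theorem} \label{thm:tiled}
	For tiled orders of level $9$ the properties \textup{(LG)}, \textup{(C)} and \textup{(KS)} are equivalent. There is no algorithm which, given the matrix $(m_{vw})$ of such an order, decides whether they hold.
\end{Theorem}
The usual obstructions vanish for these orders: the algebra is $M_n(\QQ)$, and every projective lattice is determined by its genus (see Section~\ref{sec:diagrams}). The square in the level is essential, since $g(\Lambda)$ is computable for tiled orders of squarefree level (Proposition~\ref{prop:squarefree}). Theorem~\ref{thm:tiled} also rules out any effective reduction to a finite set of test lattices.
\begin{Corollary} \label{cor:no_bound}
	\begin{enumerate}[(1)]
		\item[]
		\item There is no computable function $B$ such that every tiled order of level $9$ in $M_n(\QQ)$ that violates \textup{(LG)} does so for two lattices of $\ZZ$-rank at most $B(n)$.
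		\item If \textup{ZFC} is consistent, then some tiled order of level $9$ satisfies the Krull--Schmidt theorem, although this is not provable in \textup{ZFC}.
	\end{enumerate}
\end{Corollary}
For orders that are not necessarily tiled, the phenomenon occurs at every prime. An order of level $N \ge 3$ satisfies $g(\Lambda) \le \varphi(N)/2$, where $\varphi$ is Euler's function.
\begin{Theorem} \label{thm:levels}
	Fix an integer $N > 4$ that is not squarefree. There is no algorithm which, given an order $\Lambda$ of level $N$, decides whether $g(\Lambda) = \varphi(N)/2$. If $N$ is divisible by $8$, $9$ or $12$, then \textup{(LG)} and \textup{(C)} are undecidable for orders of level $N$. If $N$ is divisible by $8$ or $9$, then so is \textup{(KS)}.
\end{Theorem}
\noindent For levels of the form $N = 2^a 3^b$ this gives a complete answer: either $N \in \{1, 2, 3, 4, 6\}$ and cancellation always holds, or cancellation is undecidable. Our orders are not group rings, and we make no claim about that special class.

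Earlier undecidability results in this area concern the first-order theory of modules or lattices over a fixed ring (see e.g.~\cite{Baur}, \cite{Toffalori}). For those it is enough to embed a hard problem among \emph{some} of the lattices. Here we need an order attached to a system of matrix equations such that, if the system has no solution, then \emph{every} lattice is determined by its genus. We construct tiled orders for which (LG) fails precisely when the identity matrix over $\FF_3$ is a sum of square-zero matrices with prescribed vanishing products. We then encode arbitrary matrix equations in this form, and conclude by a theorem of Slobodskoi \cite{Slobodskoi} on finite quotients of groups.

\subsection*{Outline of the paper}
In Section~\ref{sec:notation} we fix the notation and put Slobodskoi's theorem into the form that we need. Section~\ref{sec:diagrams} describes lattices and genera by finite diagrams. The tiled orders are constructed in Section~\ref{sec:orders}. In Section~\ref{sec:preparation} we prove that two configurations of matrices are rigid. The proofs of the main results are completed in Section~\ref{sec:proofs}.

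\section{Notation and preliminaries} \label{sec:notation}
All vector spaces are finite-dimensional. For an abelian group $L$ we regard elements of $L^n$ as columns, on which integer matrices act from the left. Endomorphisms of $L$ act on $L^n$ coordinatewise, and the two actions commute.

For a commutative ring $R$ and $r \ge 1$ we write $S \in M_r(R)$ for the matrix of a cyclic permutation of the standard basis, and $T \in M_r(R)$ for the projection onto the first coordinate. The products $S^i T S^j$ are the matrix units. Hence a matrix that commutes with $S$ and $T$ is scalar.

\begin{Definition}
	Let $p$ be a prime. A \bb{bilinear system} over $\FF_p$ is a finite set $\mc C$ of matrices $c = (c_{ij})_{0 \le i, j \le m}$ with entries in $\{0, \ldots, p-1\}$. A \bb{solution} of $\mc C$ is a nonzero $\FF_p$-vector space with endomorphisms $X_0, \ldots, X_m$, $X_0', \ldots, X_m'$ such that $X_0 = X_0' = 1$ and
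	\[
		\sum_{i, j} c_{ij} X_i' X_j = 0 \qquad \textrm{for all } c \in \mc C.
	\]
\end{Definition}
Our only source of undecidability is the following result.
\begin{Theorem}[{\cite{Slobodskoi}, see also \cite[\S 2]{Bridson_Wilton}}] \label{thm:slobodskoi}
	There is a finitely presented group $\Pi$ for which no algorithm decides whether a given word in the generators has a nontrivial image in some finite quotient of $\Pi$.
\end{Theorem}
\begin{Lemma} \label{lem:bilinear}
	For every prime $p$, solvability of bilinear systems over $\FF_p$ is undecidable.
\end{Lemma}
\begin{proof}
	For $w \in \Pi$ consider the finitely presented algebra obtained from $\FF_p[\Pi]$ by adjoining four noncommuting generators $y_1, y_2, z_1, z_2$ and the relation
	\begin{equation} \label{eqn:w_nontrivial}
		y_1 (w - 1) z_1 + y_2 (w - 1) z_2 = 1.
	\end{equation}
	A module of dimension $r \ge 1$ over this algebra gives a homomorphism $\Pi \to \GL_r(\FF_p)$ that does not kill $w$. Conversely, suppose that $w$ has order $e \ge 2$ in a quotient of $\Pi$ of order $r$. In the regular representation of this quotient, $w - 1$ has rank $r - r/e \ge r/2$. The identity is thus a sum of two matrices of rank at most that of $w - 1$. Each of them has the form $y (w-1) z$, so \eqref{eqn:w_nontrivial} can be solved.

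	After introducing new generators for subwords of the relations, our algebra has generators $x_1, \ldots, x_m$ and relations $\sum_{i, j} c_{ij} x_i x_j = 0$, where $x_0 := 1$. Let $\mc C$ consist of these matrices $c$, together with the matrices of the equations $X_i' X_0 - X_0' X_i = 0$. The solutions of $\mc C$ are exactly the nonzero finite-dimensional modules. We conclude by Theorem~\ref{thm:slobodskoi}.
\end{proof}

\section{Diagrams} \label{sec:diagrams}
Let $\Lambda \subset M_n(\ZZ)$ be an order of level $N$. The first two subsections are standard. The passage from lattices to finite diagrams is a case of the method of \cite{Green_Reiner}, and the description of a genus by determinants goes back to \cite{Jacobinski} (see also \cite{Wiegand}, \cite{Swan}). In our situation the proofs are short, so we include them.

\subsection{Genera}
\begin{Definition}
	Let $L := (\ZZ/N)^r$. A \bb{$\Lambda$-diagram of rank $r$} is a $\Lambda$-submodule $D \subset L^n$ such that the coordinates of the elements of $D$ generate $L$. We put
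	\[
		\Aut(D) := \{ \phi \in \GL(L) : \phi D = D \}, \qquad \Delta(D) := \det(\Aut(D)) \subset (\ZZ/N)^{\times}.
	\]
	We write $M(D)$ for the preimage of $D$ in $(\ZZ^r)^n$.
\end{Definition}
\begin{Proposition} \label{prop:genus}
	Every $\Lambda$-lattice is isomorphic to $M(D)$ for some diagram $D$. Let $D$, $D'$ be diagrams of rank $r \ge 1$.
	\begin{enumerate}[(1)]
		\item The lattices $M(D)$ and $M(D')$ lie in the same genus if and only if $D' = \phi D$ for some $\phi \in \GL(L)$. They are isomorphic if and only if one can choose $\phi$ with $\det \phi = \pm 1$.
		\item The genus of $M(D)$ contains exactly $[(\ZZ/N)^{\times} : \pm \Delta(D)]$ isomorphism classes.
	\end{enumerate}
\end{Proposition}
\begin{proof}
	Put $\Gamma := M_n(\ZZ)$. For a $\Lambda$-lattice $M$, the $\Gamma$-lattice $\Gamma M \subset \QQ \otimes M$ is isomorphic to $(\ZZ^r)^n$ for some $r$. Moreover $N \Gamma M \subset M$. Hence $M \cong M(D)$ for $D := M / N \Gamma M$.

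	An isomorphism $M(D) \to M(D')$ extends to a $\Gamma$-automorphism of $(\ZZ^r)^n$, that is, to an element of $\GL_r(\ZZ)$. Thus such isomorphisms are the elements of $\GL_r(\ZZ)$ that carry $D$ to $D'$. The same holds for the $\ell$-adic completions and $\GL_r(\ZZ_{\ell})$. The map $\prod_{\ell} \GL_r(\ZZ_{\ell}) \to \GL(L)$ is onto. Since $\SL_r(\ZZ) \to \SL_r(\ZZ/N)$ is onto, the image of $\GL_r(\ZZ)$ is the normal subgroup $H := \{ \phi : \det \phi = \pm 1 \}$. This proves (1). The classes in the genus correspond to the elements of $H \backslash \GL(L) / \Aut(D)$, and the determinant identifies this set with $(\ZZ/N)^{\times} / \pm \Delta(D)$.
\end{proof}
In particular, $g(\Lambda)$ divides $\varphi(N)/2$ for $N \ge 3$, and $g(\Lambda) = 1$ for $N \in \{1, 2, 3, 4, 6\}$. If $D$ has a direct summand of rank one, then $\Delta(D) = (\ZZ/N)^{\times}$. For a tiled order of level $p^k$ this applies to all nonzero projective lattices, since their $p$-adic completions are direct sums of columns of $\ZZ_p \otimes \Lambda$.

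\subsection{Cancellation and uniqueness of decomposition}
\begin{Lemma} \label{lem:equivalence}
	The properties \textup{(LG)} and \textup{(C)} are equivalent for $\Lambda$. If $N$ is a prime power, they are also equivalent to \textup{(KS)}.
\end{Lemma}
\begin{proof}
	The Krull--Schmidt theorem holds for lattices over $\ZZ_{\ell} \otimes \Lambda$ (cf. \cite[(30.6)]{Curtis_Reiner}). Thus $M \oplus X \cong M' \oplus X$ forces $M$ and $M'$ into the same genus, and (LG) implies (C). Conversely, let $M$ and $M'$ lie in the same genus. The lattice $\ZZ^n$ has a diagram of rank one. Hence $M \oplus \ZZ^n \cong M' \oplus \ZZ^n$ by Proposition~\ref{prop:genus}, and (C) implies (LG).

	Clearly (KS) implies (C). Suppose that $N$ is a prime power and that (LG) holds. By Proposition~\ref{prop:genus}, isomorphism classes of lattices correspond bijectively to $\GL(L)$-orbits of diagrams, compatibly with direct sums. Diagrams, with the linear maps $L \to L'$ carrying $D$ into $D'$, form an additive category with finite sets of morphisms. Idempotents split in this category, because direct summands of $L$ are free over $\ZZ/N$. It is therefore a Krull--Schmidt category, which gives (KS).
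\end{proof}

\subsection{Squarefree level}
The next result is not used in the proofs of the main theorems. A representation of a finite poset over a field $k$ is a vector space with an order-preserving family of subspaces indexed by the poset. Its dimension is the dimension of the ambient space. By the results of Kleiner (\cite{Kleiner}, see also \cite[\S 1.3]{Arnold}), one of the following holds:
\begin{itemize}
	\item every indecomposable representation has dimension at most $6$,
	\item there is $2 \le d \le 6$ such that for every $s \ge 1$ some representation of dimension $ds$ has endomorphism algebra $k[x]/(x^s)$.
\end{itemize}
\begin{Proposition} \label{prop:squarefree}
	If $\Lambda$ is tiled and $N$ is squarefree, then $g(\Lambda)$ is attained by a diagram of rank $r_0 := 60 \varphi(N)$. In particular $g(\Lambda)$ is computable for such orders.
\end{Proposition}
\begin{proof}
	For a prime $p \mid N$ define a preorder on the indices by putting $w \preceq v$ if $p \nmid m_{vw}$. A diagram $D$ of rank $r$ amounts to a choice, for every $p \mid N$, of a representation $D_p$ of the associated poset in $\FF_p^r$ whose subspaces span $\FF_p^r$. Moreover $\Delta(D) = \prod_p \Delta(D_p)$. It suffices to replace each $D_p$ by a representation of dimension $r_0$ without enlarging $\Delta(D_p)$.

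	In the first case above let $X$ be an indecomposable summand of $D_p$. In the second case let $X$ be the representation with $s = p - 1$. Each of its automorphisms has a single eigenvalue, lying in $\FF_p^{\times}$, so that $\Delta(X) = 1$. In both cases $X$ is indecomposable and spanned by its subspaces, $\Delta(X) \subset \Delta(D_p)$, and $e := r_0 / \dim X$ is an integer. Since $\End(X)$ is local, the group $\GL_e(\End(X))$ is generated by elementary and diagonal matrices. Hence $\Delta(X^e) = \Delta(X)$, and we may take $X^e$.
\end{proof}

\section{The orders $\Lambda_{\mc S}$} \label{sec:orders}
In this section we attach tiled orders of level $9$ to certain systems of equations and compute their invariant $g$. From now on $k := \FF_3$.
\begin{Definition}
	A \bb{partition system} $\mc S = (I_1, \ldots, I_d; Z)$ consists of disjoint nonempty finite sets $I_1, \ldots, I_d$ (the \bb{parts}) with union $I$, and of a subset $Z \subset I \times I$. A \bb{solution} of $\mc S$ is a nonzero $k$-vector space $W$ with endomorphisms $(x_{\mu})_{\mu \in I}$ such that
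	\[
		\sum_{\mu \in I_i} x_{\mu} = 1 \quad \textrm{for } 1 \le i \le d, \qquad x_{\mu} x_{\nu} = 0 \quad \textrm{for } (\mu, \nu) \in Z.
	\]
	We say that $\mc S$ is:
	\begin{itemize}
		\item \bb{orthogonal}, if $Z$ contains every pair of distinct indices from the same part,
		\item \bb{tripartite}, if $d = 3$ and the two indices of each pair in $Z$ lie in different parts,
		\item \bb{nilpotent}, if $d = 1$ and $(\mu, \mu) \in Z$ for all $\mu \in I$.
	\end{itemize}
\end{Definition}
Let $\mc S = (I; Z)$ be a nilpotent system. For $v, w \in \{0, 1, \ldots, 5\} \sqcup I$ put
\[
	m_{vw} :=
	\begin{cases}
		1, & \textrm{if $v = w$ or $v = 0$},\\
		3, & \textrm{if $v \neq w$, and $v \in \{1, \ldots, 5\}$ or $(v, w) \in Z$},\\
		9, & \textrm{otherwise}.
	\end{cases}
\]
We claim that $m_{uw} \mid m_{uv} m_{vw}$. We may assume that $u \neq 0$ and $u \neq v \neq w$. If $v \neq 0$, then both factors are divisible by $3$. If $v = 0$, we use the fact that $m_{u0}$ is the largest entry in its row. Therefore
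\[
	\Lambda_{\mc S} := (m_{vw} \ZZ)_{v, w} \subset M_{|I| + 6}(\ZZ)
\]
is a tiled order of level $9$. A $\Lambda_{\mc S}$-diagram is the direct sum of its coordinate submodules $D_v \subset L = (\ZZ/9)^r$. These are arbitrary submodules satisfying
\begin{equation} \label{eqn:tiled_diagram}
	D_0 = L, \qquad 3L \subset D_1, \ldots, D_5, \qquad 3 D_{\nu} \subset D_{\mu} \ \textrm{ for } (\mu, \nu) \in Z.
\end{equation}
The following proof uses a duality for the trace form, familiar from the additive Deligne--Simpson problem (cf. \cite{Crawley-Boevey}). The indices $1, \ldots, 5$ serve to remove unwanted automorphisms, as in \cite{Brenner}.
\begin{Proposition} \label{prop:criterion}
	We have $g(\Lambda_{\mc S}) = 3$ if $\mc S$ has a solution, and $g(\Lambda_{\mc S}) = 1$ otherwise.
\end{Proposition}
\begin{proof}
	Let $D$ be a diagram of rank $r \ge 1$. Multiplication by $3$ identifies $\ol L := L/3L$ with $3L$. For $\mu \in I$ let $A_{\mu} \subset \ol L$ be the image of $D_{\mu}$, and define $B_{\mu} \subset \ol L$ by $D_{\mu} \cap 3L = 3 B_{\mu}$. The last condition in \eqref{eqn:tiled_diagram} reads:
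	\begin{equation} \label{eqn:A_in_B}
		A_{\nu} \subset B_{\mu} \qquad \textrm{for } (\mu, \nu) \in Z.
	\end{equation}
	For $f \in \End(\ol L)$, the automorphism $1 + 3f$ of $L$ has determinant $1 + 3 \tr f$ and preserves $D_0, \ldots, D_5$. It preserves $D_{\mu}$ if and only if $f$ belongs to
	\[
		\mc E_{\mu} := \{ f \in \End(\ol L) : f(A_{\mu}) \subset B_{\mu} \}.
	\]
	With respect to the form $\tr(xf)$ we have
	\begin{equation} \label{eqn:perp}
		\mc E_{\mu}^{\perp} = \{ x \in \End(\ol L) : \im x \subset A_{\mu}, \ x(B_{\mu}) = 0 \}.
	\end{equation}
	Indeed, if $x$ lies in the right hand side and $f \in \mc E_{\mu}$, then $(xf)^2 = 0$. Also, both sides have dimension $\dim A_{\mu} \cdot (r - \dim B_{\mu})$.

	Suppose that $g(\Lambda_{\mc S}) \neq 1$. Since $(\ZZ/9)^{\times} = \{ \pm 1 \} \times \{1, 4, 7\}$, Proposition~\ref{prop:genus} provides a diagram $D$ of positive rank with $\Delta(D) \subset \{ \pm 1 \}$. The trace then vanishes on $\bigcap_{\mu} \mc E_{\mu}$. Equivalently, $1 = \sum_{\mu} x_{\mu}$ for some $x_{\mu} \in \mc E_{\mu}^{\perp}$. By \eqref{eqn:A_in_B} and \eqref{eqn:perp}, this is a solution of $\mc S$.

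	Conversely, suppose that $\mc S$ has a solution on a space $W$. Taking two copies, we obtain a solution $(x_{\mu})$ on $\ol L := W \oplus W$. Lift $\ol L$ to a free $\ZZ/9$-module $L$. Put $A_{\mu} := \im x_{\mu}$ and $B_{\mu} := \ker x_{\mu}$. Then \eqref{eqn:A_in_B} holds, and in particular $A_{\mu} \subset B_{\mu}$. Let $D_{\mu}$ be generated by $3 B_{\mu}$ and by lifts of a basis of $A_{\mu}$. Its image in $\ol L$ is $A_{\mu}$, and $D_{\mu} \cap 3L = 3 A_{\mu} + 3 B_{\mu} = 3 B_{\mu}$. Finally, let $D_1, \ldots, D_5$ be the preimages in $L$ of $W \oplus 0$, $0 \oplus W$ and of the graphs of $1, S, T \in \End(W)$. This defines a diagram $D$.

	Let $\phi \in \Aut(D)$. Since $\phi$ preserves $D_1$, $D_2$, $D_3$, its reduction has the form $\psi \oplus \psi$. Since it preserves $D_4$ and $D_5$, the map $\psi$ commutes with $S$ and $T$. Hence $\phi = \pm (1 + 3f)$, where $f \in \bigcap_{\mu} \mc E_{\mu}$. By \eqref{eqn:perp} we have $\tr f = \sum_{\mu} \tr(x_{\mu} f) = 0$. Thus $\Delta(D) \subset \{ \pm 1 \}$, and the genus of $M(D)$ contains three classes.
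\end{proof}

\section{Proofs of Theorems~\ref{thm:tiled} and~\ref{thm:levels} -- preparation} \label{sec:preparation}
A nilpotent system contains only one inhomogeneous equation. In order to store many equations in it, we tensor the unknowns with fixed matrices of rank one. In this section we find two configurations of such matrices that can be recognized from their vanishing products.

\subsection{Three bases}
Let $\omega_1, \ldots, \omega_d$ be the standard basis of $k^d$. Write $\ms e_i$, $\ms f_i$, $\ms g_i$ for the projection onto the $i$-th vector, along the other vectors, in the bases
\[
	(\omega_1 + \cdots + \omega_i)_{i}, \qquad (\omega_i)_{i}, \qquad (\omega_i + \cdots + \omega_d)_{i}
\]
respectively. The $i$-th coordinates of $(v_1, \ldots, v_d)$ in these bases are $v_i - v_{i+1}$, $v_i$ and $v_i - v_{i-1}$, where $v_0 = v_{d+1} = 0$. Therefore:
\begin{equation} \label{eqn:table}
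	\begin{aligned}
		\ms e_i \ms f_j \neq 0 &\iff j \in \{i, i+1\}, & \ms f_i \ms e_j \neq 0 &\iff i \le j,\\
		\ms g_i \ms f_j \neq 0 &\iff j \in \{i-1, i\}, & \ms f_i \ms g_j \neq 0 &\iff i \ge j,\\
		\ms e_i \ms g_j \neq 0 &\iff j = i+1 \textrm{ or } i = d, \quad & \ms g_i \ms e_j \neq 0 &\iff j = i-1 \textrm{ or } i = 1.
	\end{aligned}
\end{equation}
Let $I = I_1 \sqcup \ldots \sqcup I_d$, and let $(E_{\mu})$, $(F_{\mu})$, $(G_{\mu})$ be three families of endomorphisms of a space $W$, indexed by $I$. For $\mu \in I_i$ we call $\ms e_i$, $\ms f_i$, $\ms g_i$ the \emph{models} of $E_{\mu}$, $F_{\mu}$, $G_{\mu}$ respectively. Consider the condition:
\begin{itemize}[leftmargin=3em]
	\item[$(*)$] each family sums to $1$, and the product of two operators from different families vanishes whenever the product of their models, taken in the same order, vanishes.
\end{itemize}
\begin{Lemma} \label{lem:three_bases}
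	If $(*)$ holds, then there is an isomorphism $W \cong W_0 \otimes k^d$ under which
	\[
		E_{\mu} = x_{\mu} \otimes \ms e_i, \qquad F_{\mu} = y_{\mu} \otimes \ms f_i, \qquad G_{\mu} = z_{\mu} \otimes \ms g_i \qquad (\mu \in I_i)
	\]
	for some $x_{\mu}, y_{\mu}, z_{\mu} \in \End(W_0)$. Moreover, $\sum_{\mu \in I_i} x_{\mu} = \sum_{\mu \in I_i} y_{\mu} = \sum_{\mu \in I_i} z_{\mu} = 1$ for every $i$.
\end{Lemma}
\begin{proof}
	Put $E_i := \sum_{\mu \in I_i} E_{\mu}$ and define $F_i$, $G_i$ likewise. We first show that
	\begin{equation} \label{eqn:same_family}
		E_{\mu} E_{\nu} = F_{\mu} F_{\nu} = G_{\mu} G_{\nu} = 0 \qquad \textrm{for } \mu \in I_i, \ \nu \in I_j, \ i \neq j.
	\end{equation}
	We insert $1 = \sum_l E_l = \sum_l F_l = \sum_l G_l$ between the two factors and use \eqref{eqn:table}. The products $F_{\mu} E_l F_{\nu}$ and $E_{\mu} F_l E_{\nu}$ vanish unless $i \le l \le j$. The products $F_{\mu} G_l F_{\nu}$ and $G_{\mu} F_l G_{\nu}$ vanish unless $i \ge l \ge j$. This leaves two cases. If $i < j$, then $E_{\mu} E_{\nu} = E_{\mu} G_{i+1} E_{\nu}$ and $G_{i+1} E_{\nu} = 0$. If $i > j$, then $G_{\mu} G_{\nu} = G_{\mu} E_{i-1} G_{\nu}$ and $E_{i-1} G_{\nu} = 0$. Thus \eqref{eqn:same_family} holds.

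	It follows that $(E_i)$, $(F_i)$, $(G_i)$ are complete systems of orthogonal idempotents, that $E_{\mu} = E_i E_{\mu} E_i$ for $\mu \in I_i$, and similarly for the other two families. It is therefore enough to find an isomorphism under which $E_i = 1 \otimes \ms e_i$, $F_i = 1 \otimes \ms f_i$ and $G_i = 1 \otimes \ms g_i$. Inserting $1$ into the squares of these idempotents, we get:
	\begin{gather*}
		E_i = E_i F_i E_i, \quad F_i = F_i E_i F_i = F_i G_i F_i, \quad G_i = G_i F_i G_i,\\
		E_i = E_i G_{i+1} E_i, \quad G_{i+1} = G_{i+1} E_i G_{i+1} \qquad (i < d).
	\end{gather*}
	Hence all $3d$ idempotents have the same rank. Let $W_0 := G_1 W$. For $v \in W_0$ and $i < d$ we have $E_i v = G_{i+1} v = 0$, that is:
	\begin{equation} \label{eqn:neighbours}
		E_i (F_i v + F_{i+1} v) = 0, \qquad G_{i+1} (F_i v + F_{i+1} v) = 0.
	\end{equation}
	If $F_{i+1} v = 0$, then $F_i v = F_i E_i F_i v = 0$ by \eqref{eqn:neighbours}. If $F_1 v = 0$, then $v = G_1 F_1 G_1 v = 0$. Thus each map $F_i : W_0 \to F_i W$ is injective, and hence bijective. We identify $W_0 \otimes k^d$ with $W$ by $v \otimes \omega_i \mapsto F_i v$, so that $F_i = 1 \otimes \ms f_i$.

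	The vector $v \otimes (\omega_1 + \cdots + \omega_j)$ is killed by $E_i$ for $i < j$ by \eqref{eqn:table} and \eqref{eqn:neighbours}, and for $i > j$ by \eqref{eqn:table}. It therefore lies in $E_j W$. Comparing dimensions, we obtain $E_j W = W_0 \otimes (\omega_1 + \cdots + \omega_j)$. The second equality in \eqref{eqn:neighbours} gives $G_j W = W_0 \otimes (\omega_j + \cdots + \omega_d)$ in the same way. A complete system of orthogonal idempotents is determined by its images, so the lemma follows.
\end{proof}

\subsection{Three square-zero matrices}
Consider the following elements of $M_2(k)$:
\[
	\ms a := \begin{pmatrix} 0 & 1\\ 0 & 0 \end{pmatrix}, \qquad
	\ms b := \begin{pmatrix} 0 & 0\\ -1 & 0 \end{pmatrix}, \qquad
	\ms t := \begin{pmatrix} 1 & -1\\ 1 & -1 \end{pmatrix}.
\]
Their sum is $\operatorname{diag}(1, -1)$. For each of them the kernel equals the image, and the three lines obtained in this way are distinct. Hence their squares vanish, while the product of any two different ones is nonzero.
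\begin{Lemma} \label{lem:square_zero}
	Let $a, b, t \in \End(W)$ and $h := a + b + t$. Assume that
	\[
		a^2 = b^2 = t^2 = 0, \qquad ha = a, \qquad bh = b.
	\]
	Then there is a decomposition $W = (W_0 \otimes k^2) \oplus W_1$, stable under $a$, $b$, $t$, such that these operators act on the first summand as $1 \otimes \ms a$, $1 \otimes \ms b$, $1 \otimes \ms t$, and $a = b = h^2 = 0$ on $W_1$. In particular, $W_1$ is the generalized $0$-eigenspace of $h$, and $-ab$ is the spectral projection of $h$ for the eigenvalue $1$.
\end{Lemma}
\begin{proof}
	The assumptions give $ta = a - ba$ and $bt = b - ba$. Multiplying these equalities by $t$, we obtain $tba = a - ba$ and $bat = b - ba$. Moreover
	\[
		0 = bt \cdot ta = (b - ba)(a - ba) = ba + baba.
	\]
	Hence $tba \cdot ba = -tba$ and $ba \cdot bat = -bat$, which read
	\[
		aba + ba = -a + ba, \qquad bab + ba = -b + ba.
	\]
	Thus $aba = -a$ and $bab = -b$. It follows that $tb = -tba \cdot b = -ab - b$ and $at = -a \cdot bat = -ab - a$. In other words, $hb = -b$ and $ah = -a$.

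	The operators $\varepsilon_{11} := -ab$, $\varepsilon_{12} := a$, $\varepsilon_{21} := -b$, $\varepsilon_{22} := -ba$ now satisfy the relations of $2 \times 2$ matrix units. We also have $h \varepsilon_{11} = \varepsilon_{11} h = \varepsilon_{11}$ and $h \varepsilon_{22} = \varepsilon_{22} h = -\varepsilon_{22}$. We take for $W_0 \otimes k^2$ and $W_1$ the image and the kernel of $\varepsilon_{11} + \varepsilon_{22}$. On $W_1$ we have $a = b = 0$, and so $h^2 = t^2 = 0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:tiled} and~\ref{thm:levels}} \label{sec:proofs}
Call two systems \emph{equivalent} if both or neither of them have a solution. The proof of Theorem~\ref{thm:tiled} consists of four effective constructions:
\begin{enumerate}
	\item \bb{Step I: subspaces.}
	\item[] A bilinear system over $\FF_3$ is turned into an equivalent orthogonal system.
	\item \bb{Step II: three parts.}
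	\item[] An orthogonal system is turned into an equivalent tripartite system.
	\item \bb{Step III: one part.}
	\item[] A tripartite system is turned into an equivalent nilpotent system.
	\item \bb{Step IV: the order.}
	\item[] A nilpotent system $\mc S$ is turned into the order $\Lambda_{\mc S}$.
\end{enumerate}

\subsection{Subspaces}
This step is a version of von Staudt's coordinatization, which has been used for undecidability results e.g. in \cite{Lipshitz} and \cite{Kuhne_Yashfe}.

In a solution of an orthogonal system the operators $(x_{\mu})_{\mu \in I_i}$ are orthogonal idempotents. They amount to a decomposition $W = \bigoplus_{\mu \in I_i} W_{\mu}$. For $J \subset I_i$ put $W_J := \bigoplus_{\mu \in J} W_{\mu}$. If $J' \subset I_j$, then the inclusion $W_J \subset W_{J'}$ is expressed by the equations $x_{\mu} x_{\nu} = 0$ for $\mu \in I_j \setminus J'$, $\nu \in J$. We may therefore build an orthogonal system by the following operations:
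\begin{itemize}
	\item start from an unknown decomposition $W = W_1 \oplus W_2 \oplus W_3$,
	\item introduce an unknown complement of one of its partial sums (this is a new part with two elements, whose second summand is required to equal that partial sum),
	\item impose inclusions between the unknown subspaces and the partial sums.
\end{itemize}
By requiring two unknowns to be equal, we can also make one subspace complementary to two partial sums.

Four kinds of subspaces will occur. They are parametrized bijectively by linear maps $\alpha : W_1 \to W_2$, $\beta : W_2 \to W_3$, $\gamma : W_1 \to W_3$ as follows, where $v_i$ runs over $W_i$:
\begin{itemize}
	\item the complements of $W_2 \oplus W_3$, or \emph{points}, are $P(\alpha, \gamma) := \{ (v_1, \alpha v_1, \gamma v_1) \}$,
	\item the complements of $W_3$, or \emph{lines}, are $H(\beta, \gamma) := \{ (v_1, v_2, \gamma v_1 + \beta v_2) \}$,
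	\item the complements of $W_2$ that contain $W_3$ are $V(\alpha) := \{ (v_1, \alpha v_1, v_3) \}$,
	\item the complements of $W_1 \oplus W_3$ that lie in $W_2 \oplus W_3$ are $U(\beta) := \{ (0, v_2, \beta v_2) \}$.
\end{itemize}
Note that $P(0, 0) = W_1$, $V(0) = W_1 \oplus W_3$ and $U(0) = W_2$. Moreover:
\begin{equation} \label{eqn:incidence}
	\begin{aligned}
		P(\alpha, \gamma) \subset V(\alpha') &\iff \alpha = \alpha',\\
		U(\beta') \subset H(\beta, \gamma) &\iff \beta = \beta',\\
		P(\alpha, \gamma') \subset H(\beta, \gamma) &\iff \gamma' = \gamma + \beta \alpha.
	\end{aligned}
\end{equation}

Let $\mc C$ be a bilinear system over $\FF_3$. Introduce unknowns $V(\alpha_0), \ldots, V(\alpha_m)$ and $U(\beta_0), \ldots, U(\beta_m)$. We require $V(\alpha_0)$ to be a complement of $W_1$, and $U(\beta_0)$ to be a complement of $W_1 \oplus W_2$. This says exactly that $\alpha_0$ and $\beta_0$ are bijective. Write each nontrivial equation of $\mc C$ in the form $\sum_{l = 1}^e X'_{i_l} X_{j_l} = 0$, repeating terms if necessary. For this equation introduce points $P_0, \ldots, P_e \subset V(0)$ with $P_0 = P_e = W_1$, and for $1 \le l \le e$ a point $P_l'$ and lines $H_l$, $H_l'$ subject to
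\[
	P_l' \subset V(\alpha_{j_l}), \qquad U(\beta_{i_l}), P_{l-1}, P_l' \subset H_l, \qquad U(0), P_l', P_l \subset H_l'.
\]
Write $P_l = P(0, \gamma_l)$. By \eqref{eqn:incidence}, such $P_l'$, $H_l$, $H_l'$ exist if and only if $\gamma_l = \gamma_{l-1} + \beta_{i_l} \alpha_{j_l}$. Thus the whole configuration exists if and only if $\sum_l \beta_{i_l} \alpha_{j_l} = 0$.

A solution of $\mc C$ gives a solution of the resulting orthogonal system, with $\alpha_j := X_j$ and $\beta_i := X_i'$. Conversely, a solution of the orthogonal system gives the solution $X_j := \alpha_j \alpha_0^{-1}$, $X_i' := \beta_0^{-1} \beta_i$ of $\mc C$ on $W_2$. This space is nonzero, since $W_1 \cong W_2 \cong W_3$.

\subsection{Three parts}
Let $(I_1, \ldots, I_d; Z)$ be an orthogonal system. Consider the tripartite system whose parts are the families of unknowns $(E_{\mu})_{\mu \in I}$, $(F_{\mu})_{\mu \in I}$, $(G_{\mu})_{\mu \in I}$, and whose equations are $(*)$ together with
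\begin{equation} \label{eqn:transported}
	F_{\mu} E_{\nu} = F_{\mu} G_{\nu} = 0 \qquad \textrm{for } (\mu, \nu) \in Z.
\end{equation}
A solution $(x_{\mu})$ of the orthogonal system gives the solution $E_{\mu} := x_{\mu} \otimes \ms e_i$, $F_{\mu} := x_{\mu} \otimes \ms f_i$, $G_{\mu} := x_{\mu} \otimes \ms g_i$, where $\mu \in I_i$.

Conversely, apply Lemma~\ref{lem:three_bases} to a solution of the tripartite system. Clearly $W_0 \neq 0$. Let $(\mu, \nu) \in Z$ with $\mu \in I_i$, $\nu \in I_j$. By \eqref{eqn:table} and \eqref{eqn:transported}:
\begin{equation} \label{eqn:yx_yz}
	y_{\mu} x_{\nu} = 0 \ \textrm{ if } i \le j, \qquad y_{\mu} z_{\nu} = 0 \ \textrm{ if } i \ge j.
\end{equation}
Both equalities apply to all distinct $\mu, \nu \in I_i$. Hence
\[
	y_{\mu} = y_{\mu} \sum_{\nu \in I_i} x_{\nu} = y_{\mu} x_{\mu} = \sum_{\nu \in I_i} y_{\nu} x_{\mu} = x_{\mu},
\]
and similarly $y_{\mu} = z_{\mu}$. Now \eqref{eqn:yx_yz} shows that $(x_{\mu})$ solves the orthogonal system.

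\subsection{One part}
Let $(I_1, I_2, I_3; Z)$ be a tripartite system. Consider the nilpotent system with the unknowns $(u_{\mu})_{\mu \in I}$, $a'$, $b'$, $t'$ and the equations:
\begin{enumerate}[(i)]
	\item $\sum_{\mu \in I} u_{\mu} + a' + b' + t' = 1$ and $a'^2 = b'^2 = t'^2 = 0$,
	\item $u_{\mu} u_{\nu} = 0$ if $\mu$, $\nu$ lie in the same part (possibly $\mu = \nu$), or if $(\mu, \nu) \in Z$,
	\item $u_{\mu} a' = b' u_{\mu} = 0$ for all $\mu \in I$,
	\item $s u_{\mu} = 0$ for $\mu \in I_1$ and $u_{\mu} s = 0$ for $\mu \in I_2$, where $s \in \{a', b', t'\}$.
\end{enumerate}
Put $\ms n_{\mu} := \ms a$, $\ms b$, $\ms t$ for $\mu \in I_1$, $I_2$, $I_3$ respectively.

Suppose that $(x_{\mu})$ solves the tripartite system on $W$. Let $\iota, \iota' : M_2(k) \to M_3(k)$ be the extensions by zero associated with the ordered pairs of basis vectors $(\omega_1, \omega_2)$ and $(\omega_3, \omega_2)$. On $W \otimes k^3$ put
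\[
	u_{\mu} := x_{\mu} \otimes \iota(\ms n_{\mu}), \quad a' := 1 \otimes \iota'(\ms a), \quad b' := 1 \otimes \iota'(\ms b), \quad t' := 1 \otimes \iota'(\ms t).
\]
The sum of these operators is $1 \otimes \operatorname{diag}(1, -2, 1)$, which is the identity in characteristic~$3$. Thus (i) holds, and (ii) is clear. The matrix $\iota'(\ms a)$ is supported in the third row and $\iota'(\ms b)$ in the third column, which gives (iii). Similarly, $\iota(\ms a)$ is supported in the first row and $\iota(\ms b)$ in the first column, which gives (iv).

Conversely, consider a solution of (i)--(iv) on $W \neq 0$. Let $a$, $b$, $t$ be the sums of the $u_{\mu}$ over $I_1$, $I_2$, $I_3$. Put $h := a + b + t$ and $h' := a' + b' + t' = 1 - h$. By (ii) we have $a^2 = b^2 = t^2 = 0$. By (iv) and (iii) we have
\[
	ha = a, \qquad bh = b, \qquad h' a' = a', \qquad b' h' = b'.
\]
Hence Lemma~\ref{lem:square_zero} applies to both triples. Let $W = (W_0 \otimes k^2) \oplus W_1$ be the decomposition for $(a, b, t)$. The projection onto $W_1$ is the spectral projection of $h$ for the eigenvalue $0$, that is, of $h'$ for the eigenvalue $1$. It therefore equals $-a' b'$. This operator is not invertible, so $W_0 \neq 0$. By (iii), each $u_{\mu}$ kills $W_1$ and has image in $W_0 \otimes k^2$.

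By (ii), the restriction of $u_{\mu}$ to $W_0 \otimes k^2$ is annihilated on both sides by $1 \otimes \ms n_{\mu}$. Thus it kills $W_0 \otimes \ker \ms n_{\mu}$, and its image lies in this subspace. This means that it equals $x_{\mu} \otimes \ms n_{\mu}$ for some $x_{\mu} \in \End(W_0)$. Summing over a part, we get $\sum_{\mu \in I_i} x_{\mu} = 1$. If $(\mu, \nu) \in Z$, then $\ms n_{\mu} \ms n_{\nu} \neq 0$, and so (ii) yields $x_{\mu} x_{\nu} = 0$. Hence $(x_{\mu})$ solves the tripartite system.

\subsection{The order}
Steps I--III turn a bilinear system $\mc C$ over $\FF_3$ into an equivalent nilpotent system $\mc S$. By Proposition~\ref{prop:criterion}, the order $\Lambda_{\mc S}$ satisfies (LG) if and only if $\mc C$ has no solution. Theorem~\ref{thm:tiled} now follows from Lemmas~\ref{lem:bilinear} and~\ref{lem:equivalence}.
\begin{proof}[Proof of Corollary~\ref{cor:no_bound}]
	There are finitely many diagrams of a given rank, and Proposition~\ref{prop:genus} computes the size of each genus. A computable bound $B$ would thus make (LG) decidable. This proves (1). It also shows that every failure of (KS) for a tiled order of level $9$ is witnessed by a finite computation, and so is provable in ZFC. If ZFC were consistent and proved every true instance of (KS) as well, then we could decide (KS) by enumerating proofs. This proves (2).
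\end{proof}

\subsection{Proof of Theorem~\ref{thm:levels}}
Choose a prime $p$ with $p^2 \mid N$ and put $N' := N/p$, so that $p \mid N'$. Let $\mc C$ be a bilinear system over $\FF_p$. For $L = (\ZZ/N)^r$ consider triples of submodules
\[
	Y \subset L \oplus L^m, \qquad Y' \subset L \oplus L^m, \qquad Q \subset (L \oplus L^m \oplus L^m)^3.
\]
We write elements of $Q$ as $(v_s, y_s, z_s)_{s = 1, 2, 3}$ and impose the following conditions:
\begin{enumerate}[(a)]
	\item $Y$ and $Y'$ contain $pL^{m+1}$, and $cY \subset Y'$ for all $c \in \mc C$,
	\item $(v_s, y_s) \in Y$ for every element of $Q$ and every $s$,
	\item for every $s$, every $(u, z) \in Y'$ and every $y \in L^m$, the module $Q$ contains the element whose $s$-th component is $(N' u, py, z)$ and whose other components vanish.
\end{enumerate}
Put $D := L \oplus Y \oplus Y' \oplus Q \subset L^n$, where $n := 8m + 6$. The conditions (a)--(c) state that finitely many explicit integer matrices, independent of $r$, map one of the four blocks of $D$ into another. Let $\Lambda \subset M_n(\ZZ)$ be the ring generated by these matrices (extended by zero), the four block idempotents, all matrices supported in the first row, and $N \cdot M_n(\ZZ)$. The matrices in the first row force the first block of a diagram to be $L$. Therefore the $\Lambda$-diagrams are exactly the modules $D$ as above. We claim that $g(\Lambda) = \varphi(N)/2$ if and only if $\mc C$ has a solution.

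Suppose that $\mc C$ has no solution, and let $D$ be a diagram of positive rank. Write $\ol L := L/pL$ and let $\ol Y, \ol Y{}' \subset \ol L{}^{m+1}$ be the images of $Y$, $Y'$. Let $A \subset \ol L$ be the projection of $\ol Y$ to the $0$-th coordinate, and put $K := \{ u \in \ol L : (u, 0) \in \ol Y{}' \}$. Assume for a moment that $A = \ol L$ and $K = 0$. Then there are $X_j, X_i' \in \End(\ol L)$ with $X_0 = X_0' = 1$ such that
\[
	(X_j v)_j \in \ol Y \ \textrm{ for all } v \in \ol L, \qquad \sum_i X_i' u_i = 0 \ \textrm{ for all } (u_i)_i \in \ol Y{}'.
\]
By (a) they form a solution of $\mc C$, a contradiction. Hence there is an idempotent of rank one in $\End(\ol L)$ which kills $A$ or has its image in $K$. In either case it maps $A$ into $K$. Lift it to $f \in \End(L)$.

The automorphism $1 + N' f$ preserves $Y$ and $Y'$ by (a). For an element of $Q$ we have $(f v_s, N' f z_s) \in Y'$ by (a) and (b). Thus $N' f Q \subset Q$ by (c), and $1 + N' f \in \Aut(D)$. Its determinant is $1 + N'$, which differs from $\pm 1$ in $\ZZ/N$ because $N > 4$. By Proposition~\ref{prop:genus} we obtain $g(\Lambda) < \varphi(N)/2$.

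Suppose now that $\mc C$ has a solution $(X_j, X_i')$. Taking direct sums, we may assume that it is defined on $\ol L = \FF_p^r$ with $\varphi(N) \mid r$. Let $Y$ and $Y'$ be the preimages of $\{ (X_j v)_j : v \in \ol L \}$ and $\{ (u_i)_i : \sum_i X_i' u_i = 0 \}$. Note that $N' X_i'$ is a well-defined endomorphism of $L$. Put
\[
	\delta_s := v_s + \sum_{i = 1}^m N' X_i' z_{s, i} \in L,
\]
and define $Q$ by the condition (b) and the equations $\delta_2 = S \delta_1$, $\delta_3 = T \delta_1$. Then (a) and (b) hold. The elements described in (c) satisfy (b) and have $\delta_1 = \delta_2 = \delta_3 = 0$, so (c) holds too. Let $D$ be the resulting diagram. For every $v \in L$ the module $Q$ contains an element with $(v_1, v_2, v_3) = (v, Sv, Tv)$ and $z_1 = z_2 = z_3 = 0$. Applying $\phi \in \Aut(D)$ to this element, we see that $\phi$ commutes with $S$ and $T$. Hence $\phi$ is scalar, and $\det \phi = 1$ since $\varphi(N) \mid r$. Thus $\Delta(D) = 1$ and $g(\Lambda) = \varphi(N)/2$.

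This proves the claim, and the first assertion of Theorem~\ref{thm:levels} follows from Lemma~\ref{lem:bilinear}. For $N \in \{8, 9, 12\}$ the number $\varphi(N)/2$ is prime, so $g(\Lambda) \neq \varphi(N)/2$ is equivalent to (LG). An order of level $N$ also has level equal to any multiple of $N$. The remaining assertions therefore follow from Lemma~\ref{lem:equivalence}. \qed

\end{document}
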